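# Consistent systems of asymmetric quad-equations in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the consistent systems of quad-equations with the tetrahedron property on the $n$-dimensional cube, for every $n\ge3$. Different faces may carry unrelated equations. All types of equations are admitted, including type H⁶, which was excluded from the known four-dimensional classification. We show that a system is encoded by a Poisson bracket on $(\mathbb{CP}^1)^{n+1}$, and we characterize the brackets which arise. They form one elliptic, one trigonometric and three rational families. As applications, we determine all such systems consisting of H⁶ equations in dimension $n\ge4$, and we exhibit an obstruction to Bianchi permutability.

## 1 Introduction

Multidimensional consistency was proposed as a criterion of integrability for lattice equations in [NW01, BS02, Nij02]. Adler, Bobenko and Suris classified the symmetric 3D consistent quad-equations with the tetrahedron property [ABS03], and later the 3D consistent six-tuples of a priori different equations of type Q [ABS09]. Asymmetric systems containing equations of the degenerate types H⁴ and H⁶ appear as Bäcklund transformations in [Atk08]. The six-tuples with the tetrahedron property were classified by Boll [Bol11].

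Less is known in higher dimensions. Boll [Bol12] found the 4D consistent 24-tuples with the tetrahedron property which contain no equation of type H⁶, and proved Bianchi permutability under the same restriction [Bol13]. Particular 4D systems containing H⁶ equations were constructed by Joshi, Nakazono and Shi [JNS14] in connection with discrete Painlevé equations.

The present paper removes both the restriction on the dimension and the restriction on the type. We retain the tetrahedron property as a hypothesis, as in [Bol11, Bol12]. The main idea is to collect the biquadratics of the equations around one vertex into a Poisson bracket. Its Pfaffians determine the whole system, and consistency becomes a condition on the bracket which can be solved completely. The proof does not use the list of six-tuples in [Bol11].

Several ingredients come from earlier work. The analysis by biquadratics and discriminants is due to [ABS03, ABS09]. Faces and tetrahedra are put on an equal footing in the super-consistent eight-tuples of [Bol12], and we use the demihypercube coordinates of Atkinson [Atk14] for this purpose. The Jacobi identity for our brackets is a classical Yang–Baxter equation, and the standard $\mathfrak{sl}_2$ r-matrices [BD82] occur among the solutions. The constants $c_{ijk}$ below are analogous to the scalar part of an associative r-matrix [Pol02]. The Pfaffian structure of the linear case is related to the Cox lattices of King and Schief [KS15].

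Section 2 treats a single equation, and Section 3 constructs the bracket of a system. Section 4 contains the consistency criterion, Theorem 4.3. Section 5 presents five families of brackets. Section 6 shows that there are no others, which gives the classification, Theorem 6.4.

## 2 Quad-equations on a single square

A *quad-equation* is an equation $Q(x_1,x_2,x_3,x_4)=0$, where $Q$ is an irreducible multi-affine complex polynomial depending on all four variables. Put
$$\delta_{x,y}f=f_xf_y-ff_{xy},\qquad \langle f,g\rangle_y=f_yg_y-fg_{yy}-f_{yy}g,\qquad \Delta_yf=\langle f,f\rangle_y .$$
The *biquadratics* of $Q$ are $Q^{ij}=\delta_{x_k,x_l}Q$, where $\{i,j,k,l\}=\{1,2,3,4\}$. They are non-zero because $Q$ is irreducible. A biquadratic is *degenerate* if it vanishes on a line $x=\text{const}$ or $y=\text{const}$ of $\mathbb{CP}^1\times\mathbb{CP}^1$. The equation is of type Q, H⁴ or H⁶ if it has zero, four or six degenerate biquadratics, respectively.

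We regard a biquadratic $h(x,y)$ as the bivector $h\,\partial_x\wedge\partial_y$. Thus a Möbius change of a variable multiplies $h$ by the derivative of the change.

We use the following facts from [ABS09, Lemma 1 and Theorem 2].

- The *discriminant* $\Delta_{x_j}Q^{ij}$ at $x_i$ does not depend on $j$.
- The two discriminants of a biquadratic have the same Weierstrass invariants $g_2,g_3$.
- The opposite biquadratics $Q^{ij}$ and $Q^{kl}$ have the same invariant $i_3$, the determinant of the $3\times3$ matrix of coefficients.
- After a constant rescaling and Möbius changes, each discriminant has one of the forms $(1-x^2)(1-\kappa^2x^2)$ with $\kappa^2\ne0,1$, $\ x^2-4$, $\ x^2$, $\ 4x$, $\ 1$, $\ 0$. Up to order, only the following pairs occur.

| $(\Delta_yh,\Delta_xh)$ | $h(x,y)$ |
|---|---|
| both elliptic | $\mathsf e(x,y;z)=\dfrac{\operatorname{sn}^2z\,(1+\kappa^2x^2y^2)+2\operatorname{cn}z\operatorname{dn}z\,xy-x^2-y^2}{2\operatorname{sn}z}$, $\ z\notin\Lambda$ |
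| $(x^2-4,\ y^2-4)$ | $\lambda(x^2+y^2)+\mu xy+1/\lambda$, $\ \mu^2-4\lambda^2=1$ |
| $(x^2-4,\ y^2)$ | $\lambda y^2\pm xy+1/\lambda$ |
| $(x^2,\ y^2)$ | $\lambda x^2+\mu xy+\nu y^2$ or $\lambda x^2y^2+\mu xy+\nu$, $\ \mu^2-4\lambda\nu=1$ |
| $(4x,\ 4y)$ | $\mathsf a(x,y;z)=-\dfrac{(x-y)^2-2z^2(x+y)+z^4}{2z}$, $\ z\ne0$ |
| $(4x,\ 1)$ | $\pm\big(x-(y-z)^2\big)$ |
| $(1,\ 1)$ | $\lambda(x\pm y)^2+\mu(x\pm y)+\nu$, $\ \mu^2-4\lambda\nu=1$ |
| $(1,\ 0)$ | $g(y)$ with $\Delta_yg=1$ |
| $(0,\ 0)$ | the square of a multi-affine polynomial |

Here $\Lambda$ is the lattice of zeros and poles of $\operatorname{sn}$. A shift of $z$ by $\Lambda$ changes $\mathsf e$ by a Möbius transformation of $y$. The rows with two different canonical forms contain only degenerate biquadratics. In the last five rows, $h$ is degenerate exactly when $i_3=0$.

To three non-zero biquadratics $h_{ij}(y_i,y_j)=-h_{ji}$ we associate the bracket $\{y_i,y_j\}=h_{ij}$ and the form
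$$\omega_{123}=h_{23}\,dy_1+h_{31}\,dy_2+h_{12}\,dy_3 .$$
The Jacobi identity is equivalent to $\omega_{123}\wedge d\omega_{123}=0$.

**Lemma 2.1.** *The following conditions are equivalent:*

1. *$\omega_{123}=q\,dp-p\,dq$ for multi-affine polynomials $p,q$ in $y_1,y_2,y_3$.*
2. *The Jacobi identity holds, and $r_i=\Delta_{y_j}h_{ij}$ does not depend on $j$.*

*In this case $p-xq=0$ is a quad-equation.*

*Proof.* Assume (1). The form $q^2d(p/q)$ is integrable. The polynomial $Q=p-xq$ satisfies $\delta_{y_3,x}Q=-h_{12}$ and its cyclic analogues, so the discriminants agree. A factorization of $Q$ would separate $x$ from some $y_k$ and make one of the $h_{ij}$ vanish. Hence $Q$ is irreducible.

Assume (2). Near a point $a$ where no $h_{ij}$ vanishes, choose $F$ with $dF=\lambda\,\omega_{123}$ and $F(a_1,a_2,y_3)=y_3$. The equation $\omega_{123}=0$ is a Riccati equation for $y_3$, so $F$ is a Möbius function of $y_3$.

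Fix $y_2$. The vector fields $h_{12}\partial_1$ and $h_{23}\partial_3$ are non-zero elements of $\mathfrak{sl}_2$ with the same discriminant. Therefore a Möbius map $m$ carries the first to the second. Composing with the flow, we can prescribe the value $m(a_1)=y_3^0$. Since $F$ is a function of $\int dy_1/h_{12}+\int dy_3/h_{23}$, we have
$$F(y_1,y_2,y_3^0)=F(a_1,y_2,m(y_1)).$$
Thus $F$ is a Möbius function of $y_1$, and likewise of $y_2$.

It follows that $q=\lambda^{-1/2}=(h_{23}/\partial_1F)^{1/2}$ and $p=qF$ are affine in $y_1$, and likewise in $y_2$ and $y_3$. They satisfy (1). ∎

Let subscripts on $p,q$ denote derivatives. The standard invariant skew pairing of multi-affine polynomials in three variables gives the constant
$$c_{123}=p_{123}q-p_{23}q_1-p_{13}q_2-p_{12}q_3-(p\leftrightarrow q).$$
Let $\rho(x)$ be the discriminant of $p-xq$ at $x$, and write $\delta h_{12}=\delta_{y_1,y_2}h_{12}$.

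**Lemma 2.2.** *In the situation of Lemma 2.1, with sums taken over cyclic permutations,*
$$\langle h_{23},h_{31}\rangle_{y_3}=\delta h_{12}+c_{123}h_{12},\tag{1}$$
$$\sum\big(h_{23}^2r_1-2h_{23}h_{31}\,\delta h_{12}\big)=q^4\rho(p/q)+2c_{123}\,h_{12}h_{23}h_{31},\tag{2}$$
$$c_{123}+\sum\partial_1\partial_2h_{12}=4(p_{123}q-q_{123}p).\tag{3}$$

*Proof.* Identity (3) follows by differentiating $h_{12}=qp_3-pq_3$.

Identities (1) and (2) are covariant under Möbius changes of the $y_i$ and unimodular substitutions of $(p,q)$. It suffices to check them at $y=0$, assuming $p(0)=0$ and $q(0)=1$. Substitutions $y_i\mapsto y_i/(1+\lambda_iy_i)$ remove the linear terms of $q$, so we may write
$$p=\sum w_1y_1+\sum a_1y_2y_3+t\,y_1y_2y_3,\qquad q=1+\sum b_1y_2y_3+t'y_1y_2y_3 .$$
With $\beta=\sum w_1b_1$ we have $c_{123}=t+\beta$ and, up to terms of order three,
$$h_{12}=w_3+a_2y_1+a_1y_2-w_1b_2y_1^2-w_2b_1y_2^2+(t+2w_3b_3-\beta)y_1y_2 .$$
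At $y=0$ this gives
$$r_1=a_1^2+4w_2w_3b_1,\qquad \delta h_{12}=a_1a_2-w_3(t+2w_3b_3-\beta),$$
$$\langle h_{23},h_{31}\rangle_{y_3}=a_1a_2+2w_3(\beta-w_3b_3).$$
Moreover,
$$\rho(0)=\sum\big(w_1^2a_1^2-2w_1w_2a_1a_2\big)+4w_1w_2w_3t .$$
Substitution yields (1) and (2). ∎

By (1), the constant $c_{123}$ depends only on the biquadratics. It is Möbius invariant and alternating in its indices.

## 3 Consistent systems on the $n$-cube and their brackets

Let $n\ge3$. Assign a field $x_U$ to each vertex $U\subseteq\{1,\dots,n\}$ of the cube, and a quad-equation to each two-dimensional face. The system is *consistent* if it has a solution in $K=\mathbb C(x,x_1,\dots,x_n)$ with the initial data $x,x_1,\dots,x_n$ as independent variables. It has the *tetrahedron property* if, in every three-dimensional subcube, the four fields of each inscribed tetrahedron are algebraically dependent. These four fields then satisfy a quad-equation [Bol11, Lemma 3.2]. From now on, *system* means a consistent system with the tetrahedron property.

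Put $N=n+1$ and $I=\{1,\dots,N\}$, and let $\oplus$ denote symmetric difference. Following [Atk14], label the fields by the subsets $S\subseteq I$ of odd size:
$$u_S=x_{S\setminus\{N\}} .$$
For $T\subseteq I$ of even size, the fields $u_{T\oplus i}$, $i\in I$, form the *star* of the vertex $T\setminus\{N\}$, that is, this vertex together with its neighbours. The four fields
$$u_{T\oplus i},\quad u_{T\oplus j},\quad u_{T\oplus k},\quad u_{T\oplus\{i,j,k\}}$$
form a face if $N\in\{i,j,k\}$, and a tetrahedron otherwise. In either case we call them a *quad* with directions $i,j,k$.

Every star freely generates $K$. Indeed, passing from the star of $x$ to that of $x_i$ replaces each $x_j$, $j\ne i$, by a Möbius transform over $\mathbb C(x,x_i)$.

**Definition.** A *bracket* in the variables $y_i$, $i\in I$, is a skew matrix $h$ of biquadratics $h_{ij}(y_i,y_j)=\{y_i,y_j\}$. It is *compatible* if $h_{ij}\neq0$ for $i\ne j$ and every triple of indices satisfies the conditions of Lemma 2.1. It is *admissible* if, in addition,
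$$c_{ijk}=c_{ijl}+c_{jkl}+c_{kil}\qquad\text{for all distinct } i,j,k,l.\tag{4}$$
Two brackets are *equivalent* if they differ by Möbius changes of the variables and a constant factor.

We write $\alpha\sim\beta$ if $\alpha$ and $\beta$ differ by a non-zero factor in $K$.

**Lemma 3.1.** *Let $h,\hat h$ be brackets in the same variables, with $\hat h$ compatible. If $\omega_{ijk}\sim\hat\omega_{ijk}$ for one fixed $i$ and all $j,k$, then $h$ is a non-zero constant multiple of $\hat h$.*

*Proof.* The ratio $h_{jk}/\hat h_{jk}$ is the same for all pairs. Every variable is absent from some pair, so the ratio is constant. ∎

**Lemma 3.2.** *Each star of a system carries a compatible bracket $h^T$ in the variables $u_{T\oplus i}$, unique up to a constant factor, such that $du_{T\oplus\{i,j,k\}}\sim\omega^T_{ijk}$.*

*Proof.* The first step is the argument of [ABS03, ABS09]. Take $T=\emptyset$ and $y_i=u_i$. Write $u_{ijk}=p/q$ with $p,q$ multi-affine. Let $g_{ij}^k(y_i,y_j)$ be the coefficient of $dy_k$ in $q\,dp-p\,dq$.

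The fields $y_i,u_{ijk},u_{ijl},u_{ikl}$ form a quad, so their differentials are linearly dependent. This means
$$g_{ik}^j\,g_{il}^k\,g_{ij}^l+g_{ij}^k\,g_{ik}^l\,g_{il}^j=0 .$$
Hence $g_{ij}^k/g_{ij}^l$ does not depend on $y_j$. By symmetry it does not depend on $y_i$ either, so it is constant.

For fixed $i$, the same relation says that the ratios $R_{jk}=-g_{ik}^j/g_{ij}^k$ satisfy $R_{jk}R_{kl}R_{lj}=1$. We can therefore choose constant multiples $h_{ij}$ of the $g_{ij}^k$ with $h_{ik}/h_{ij}=R_{jk}$.

The constants $\sigma_{ij}=-h_{ij}/h_{ji}$ then satisfy $\sigma_{ij}\sigma_{jk}\sigma_{ki}=1$, so $\sigma_{ij}=\sigma_i/\sigma_j$. Dividing the $i$-th row by $\sigma_i$ makes $h$ skew. Now $\omega_{ijk}$ is a constant multiple of $q\,dp-p\,dq$, and $h$ is compatible. Uniqueness follows from Lemma 3.1. ∎

We will also use the following observation. If two elements of $K$ have proportional differentials and each belongs to a set of free generators, then they are Möbius transforms of one another. Indeed, they are algebraically dependent, and each generates a subfield which is algebraically closed in $K$.

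## 4 Consistency criterion

For $T$ of even size, let $\mathrm{Pf}_T$ be the principal Pfaffian of $h$ on $T$. Border $h$ by an index $*$ with $h_{i*}=dy_i$. For $S$ of odd size, let $\omega_S$ be the Pfaffian on $S\cup\{*\}$. Thus $\omega_i=dy_i$, the form $\omega_{ijk}$ is as before, and
$$\mathrm{Pf}_{ijkl}=h_{ij}h_{kl}+h_{jk}h_{il}+h_{ki}h_{jl}.$$

Let $h$ be compatible and fix $i\neq j$. For $k\ne i,j$, write $\omega_{ijk}=q^{(k)}dp^{(k)}-p^{(k)}dq^{(k)}$. Let $\rho_k$ be the discriminant of $Q_k=p^{(k)}-xq^{(k)}$ at $x$. The functions
$$y_i'=y_j,\qquad y_j'=y_i,\qquad y_k'=p^{(k)}/q^{(k)}$$
freely generate $K$. Define the *pivot* of $h$ at $\{i,j\}$ as the skew matrix with entries
$$h'_{ij}=h_{ij},\quad h'_{ik}=\frac{h_{ij}h_{jk}}{(q^{(k)})^2},\quad h'_{jk}=\frac{h_{ij}h_{ik}}{(q^{(k)})^2},\quad h'_{kl}=\frac{h_{ij}\,\mathrm{Pf}_{ijkl}}{(q^{(k)}q^{(l)})^2}.$$

**Lemma 4.1.** *The pivot is a bracket in the variables $y'$ which satisfies the Jacobi identity, and*
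$$\mathrm{Pf}'_T\sim\mathrm{Pf}_{T\oplus\{i,j\}},\qquad \omega'_S\sim\omega_{S\oplus\{i,j\}},\tag{5}$$
$$\Delta_{y'_l}h'_{kl}=\rho_k(y'_k)+\frac{2h_{ij}h_{jk}h_{ki}}{(q^{(k)})^4}\,\big(c_{ijk}-c_{ijl}-c_{jkl}-c_{kil}\big).\tag{6}$$
*It is compatible if and only if, for all $k,l$, we have $\mathrm{Pf}_{ijkl}\ne0$ and (4) holds for $i,j,k,l$.*

*Proof.* We use Tucker's theorem on principal pivots (see [Tsa00]). If the principal submatrix $A=M[X]$ is invertible, then
$$M=\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad M^X=\begin{pmatrix}A^{-1}&-A^{-1}B\\CA^{-1}&D-CA^{-1}B\end{pmatrix}$$
satisfy $\det M^X[Y]=\det M[X\oplus Y]/\det A$ for every $Y$. If $M$ is skew, so is $M^X$.

Apply this to the bordered matrix, with $X=\{i,j\}$. Then multiply the rows and columns $i,j,k$ by $h_{ij}$, $-h_{ij}$ and $h_{ij}/(q^{(k)})^2$, respectively. The result is $h'$ bordered by the $dy'_m$. This proves (5).

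On $Q_k=0$ we have $\partial_iQ_k=h_{jk}/q^{(k)}$ and its cyclic analogues. Hence $h'_{ij},h'_{jk},h'_{ki}$ are, up to a common sign, the biquadratics of $Q_k$ in the variables $y'_i,y'_j,y'_k$. Their discriminants at these variables are $r_j$, $r_i$ and $\rho_k$.

The function $y'_k$ Poisson commutes with $y_i,y_j,y_k$, and $\{y_k',y_l\}=\mathrm{Pf}_{ijkl}/(q^{(k)})^2$. Therefore $h'_{kl}=\{y'_k,y'_l\}$. By the Jacobi identity this function commutes with $y_i$ and $y_j$. Their Hamiltonian vector fields span $\partial/\partial y_i'$ and $\partial/\partial y_j'$, so $h'_{kl}$ depends only on $y'_k,y'_l$. For fixed $y_i,y_j$ it is a Möbius transform of the biquadratic $\mathrm{Pf}_{ijkl}/h_{ij}$. Hence it is a biquadratic.

The Jacobi identity for triples disjoint from $\{i,j\}$ is inherited from $h$. For the other triples it follows from (5), because $dy_k$, $\omega_{ikl}$ and $\omega_{jkl}$ are integrable.

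Finally, $\Delta_{y'_l}h'_{kl}=\Delta_{y_l}\mathrm{Pf}_{ijkl}/(q^{(k)})^4$. Expand the discriminant and use (1) in the form
$$\langle h_{il},h_{jl}\rangle_{y_l}=-\delta h_{ij}-c_{ijl}h_{ij}.$$
Identity (2) then gives (6), from which the last assertion follows. ∎

**Lemma 4.2.** *If $h$ is admissible and all its Pfaffians of order four are non-zero, then every pivot of $h$ is admissible.*

*Proof.* All pivots of $h$ are compatible by Lemma 4.1. Let $h'$ be the pivot at $\{i,j\}$, and let $k\ne i,j$. Compare the pivot $h''$ of $h'$ at $\{i,k\}$ with the pivot $\tilde h$ of $h$ at $\{j,k\}$. By (5),
$$\omega''_S\sim\omega_{S\oplus\{j,k\}}\sim\tilde\omega_S .$$
For $|S|=1$ this shows that the two sets of variables are Möbius related. For $|S|=3$, Lemma 3.1 then shows that $h''$ is equivalent to $\tilde h$. Hence $h''$ is compatible.

By Lemma 4.1, $h'$ satisfies (4) for all quadruples containing $i$ and $k$. Since $k$ was arbitrary, it does so for all quadruples containing $i$. Thus $c'_{abc}=c'_{abi}+c'_{bci}+c'_{cai}$, and any function of this form satisfies (4). ∎

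**Theorem 4.3.** *Assigning to a system its bracket $h=h^\emptyset$ gives a bijection between*

- *systems on the $n$-cube, modulo independent Möbius transformations of all fields, and*
- *equivalence classes of admissible brackets in $n+1$ variables all of whose principal Pfaffians are non-zero.*

*The fields of the system satisfy $du_S\sim\omega_S$.*

*Proof.* Consider a system, and form the pivot $h'$ of $h$ at $\{i,j\}$ with $y_k'=u_{ijk}$. By (5) and Lemma 3.2,
$$\omega'_{ijk}\sim du_k\sim\omega^{\{i,j\}}_{ijk},\qquad \omega'_{ikl}\sim du_{jkl}\sim\omega^{\{i,j\}}_{ikl}.$$
Lemma 3.1 shows that $h'$ is a constant multiple of $h^{\{i,j\}}$. So every pivot of $h$ is compatible, and $h$ is admissible.

The same argument applies at every star. Iterating (5) gives $\mathrm{Pf}_T\sim1$ and $\omega_S\sim du_S$. Thus the Pfaffians are non-zero, and $h$ determines each field up to a Möbius transformation. It therefore determines the equations, which are the irreducible relations between the fields.

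Conversely, let $h$ be admissible with non-zero Pfaffians. By Lemma 4.2 and (5), every pivot has the same properties. For each even $T$, a sequence of pivots gives an admissible bracket in free generators $y^T_m$ of $K$, with $dy^T_m\sim\omega_{T\oplus m}$.

All $y^T_m$ with the same $S=T\oplus m$ are Möbius related. Choose one of them as $u_S$, taking $u_m=y_m$. Lemma 2.1, applied to the bracket at $T$, provides a quad-equation on every quad. The $u_S$ solve these equations, so we obtain a system with bracket $h$. ∎

## 5 Five families of brackets

**The elliptic family (E).** For $z_1,\dots,z_N$ pairwise distinct modulo $\Lambda$, put
$$h_{ij}=\mathsf e(y_i,y_j;z_i-z_j).$$

**The trigonometric family (T).** Take $\varepsilon_1,\dots,\varepsilon_{2N-1}\in\mathbb C$, where zeros are allowed. Put
$$e_{ab}=\varepsilon_a\varepsilon_{a+1}\cdots\varepsilon_{b-1},\qquad \bar\imath=i+N,\qquad A_{ij}=e_{ij}\,e_{\bar\imath\bar\jmath},$$
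and assume $A_{ij}\ne1$ for $1\le i<j\le N$. For $i<j$, put
$$h_{ij}=\frac{(y_i-e_{ij}y_j)(y_j-e_{\bar\imath\bar\jmath}\,y_i)}{1-A_{ij}}-e_{j\bar\imath}\,(1-A_{ij}).$$
The discriminants are $r_i=y_i^2-4e_{i\bar\imath}$.

In the three rational families, $I$ is partitioned into *blocks*, and $z_i\in\mathbb C$ are pairwise distinct within each block. Put $s_{ij}=1/(z_i-z_j)$ if $i,j$ lie in the same block, and $s_{ij}=0$ otherwise.

**The family (R_A).** Here $I=\mathcal A\sqcup\mathcal B$, where $\mathcal A$ is one block and $\mathcal B$ is a possibly empty union of blocks:
$$h_{ij}=\begin{cases}\mathsf a(y_i,y_j;z_i-z_j),&i,j\in\mathcal A,\\ y_i-(y_j-z_i)^2,&i\in\mathcal A,\ j\in\mathcal B,\\ y_i-y_j+s_{ij}(y_i-y_j)^2,&i,j\in\mathcal B.\end{cases}$$
*Restriction:* $\mathcal B$ has at most three blocks.

**The family (R_B).** Here $I=\mathcal B\sqcup\mathcal C\sqcup\mathcal C'$, where $\mathcal B$ is a non-empty union of blocks and each of $\mathcal C,\mathcal C'$ is one block or empty. With numbers $a_i$, $i\in\mathcal B$, which are constant on blocks, put
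$$h_{ij}=\begin{cases}y_i-y_j+s_{ij}(y_i-y_j)^2,&i,j\in\mathcal B,\\ y_j-a_i,&i\in\mathcal B,\ j\in\mathcal C,\\ -y_j,&i\in\mathcal B,\ j\in\mathcal C',\\ 1,&i\in\mathcal C,\ j\in\mathcal C',\\ s_{ij}(y_i-y_j)^2,&i,j\in\mathcal C\ \text{ or }\ i,j\in\mathcal C'.\end{cases}$$
*Restriction:* $\mathcal B$ has at most three blocks. If it has three, then $\mathcal C'$ is empty, and either $\mathcal C$ is empty or the $a_i$ are not all equal.

**The family (R_C).** Take a constant skew matrix $M$ indexed by the blocks, with non-zero off-diagonal entries. Put $h_{ij}=s_{ij}(y_i-y_j)^2$ within a block, and $h_{ij}=M_{JL}$ for $i\in J$, $j\in L$, $J\neq L$.

*Restriction:* all principal Pfaffians of $M$ are non-zero.

**Lemma 5.1.** *All these brackets are admissible, whether or not the restrictions hold.*

*Proof.* **Elliptic case.** On any four indices, (E) is the bracket of the six-tuple $Q_4$, which is consistent and has the tetrahedron property [ABS09, Theorems 1 and 4]. Indeed, $h_{ij},h_{jk},h_{ki}$ are, up to a common factor, the biquadratics of $Q_4$ with parameters $z_i-z_j$, $z_j-z_k$, $z_k-z_i$. Theorem 4.3 gives admissibility.

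**Trigonometric case.** For $i<j<k$, put $A=A_{ij}$ and $B=A_{jk}$, so that $A_{ik}=AB$. Then $\omega_{ijk}=q\,dp-p\,dq$ with
$$\begin{aligned}q&=e_{\bar\imath\bar\jmath}(1-B)\,y_i-(1-AB)\,y_j+e_{jk}(1-A)\,y_k,\\ p&=e_{k\bar\imath}+\frac{e_{\bar\jmath\bar k}(1-A)\,y_iy_j-(1-AB)\,y_iy_k+e_{ij}(1-B)\,y_jy_k}{(1-A)(1-B)(1-AB)}.\end{aligned}\tag{7}$$
To check the mixed terms, one uses
$$(1-AB)^2+A(1-B)^2-B(1-A)^2=(1+A)(1-B)(1-AB),$$
the same identity with $A$ and $B$ interchanged, and
$$(1-AB)^2-A(1-B)^2-B(1-A)^2=(1+AB)(1-A)(1-B).$$
Since $p,q$ have no cubic terms, (3) gives
$$c_{ijk}=-\big(\partial_i\partial_jh_{ij}+\partial_j\partial_kh_{jk}+\partial_k\partial_ih_{ki}\big).\tag{8}$$
The constants $\partial_i\partial_jh_{ij}$ are skew in $i,j$, so (4) follows.

**Rational cases.** The discriminants are $4y_i$ on $\mathcal A$, $1$ on $\mathcal B$, and $0$ elsewhere. We check the Jacobi identity for each kind of triple.

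- For three indices in $\mathcal A$, the entries are, up to a common factor, the biquadratics of $Q_2$ [ABS09, (21) and (31)]. Lemma 2.1 applies.
- For $i,j\in\mathcal A$ and $k\in\mathcal B$, put $\tau_i=y_k-z_i$ and $v_i=y_i-\tau_i^2$. The identity reads $(2-v_i\partial_i-v_j\partial_j)h_{ij}=2(\tau_jv_i-\tau_iv_j)$. It holds because
$$h_{ij}=2(\tau_jv_i-\tau_iv_j)-\frac{(v_i-v_j)^2}{2(z_i-z_j)}.$$
- For $i\in\mathcal A$ and $j,k\in\mathcal B$, write $h_{jk}=f(w)$ with $w=y_j-y_k$. The identity reads $wf'+w=2f$, which holds.
- For three indices in $\mathcal B$, or in one block with discriminant $0$, it reduces to $s_{ij}s_{jk}+s_{jk}s_{ki}+s_{ki}s_{ij}=0$, which holds.
- For $i,j\in\mathcal B$ and $k\in\mathcal C$, it reduces to $s_{ij}(a_i-a_j)=0$. For $k\in\mathcal C'$ all terms cancel.
- The remaining cases follow from two invariance properties. The bivector $(y_k-y_l)^2\partial_k\wedge\partial_l$ is invariant under simultaneous Möbius transformations. The bivector $\partial_k\wedge\partial_l$ is invariant under translations and under $(y_k-a)\partial_k-y_l\partial_l$.

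All entries have total degree at most two, so both sides of (3) are constant. Suppose that this constant is non-zero. Then the span of $p,q$ contains the constants, and we can take $q=1$ and $p_{123}\neq0$. In that case $h_{12}=p_3$ is multi-affine and contains $y_1y_2$, so $r_1$ has degree two. This is a contradiction. Hence (8), and with it (4), holds again. ∎

**Lemma 5.2.** *All principal Pfaffians of (E) and (T) are non-zero. In the rational families they are all non-zero exactly when the stated restriction holds.*

*Proof.* Let $S$ be a minimal even set with $\mathrm{Pf}_S=0$, and restrict the bracket to $S$. Choose any four indices $i,j,k,l\in S$. Split the rest of $S$ into pairs and pivot at these pairs in succession. By minimality, Lemma 4.2 applies at each step. We obtain an admissible bracket $g$ whose Pfaffian on $\{i,j,k,l\}$ vanishes.

Formula (6), applied to $g$, gives $\rho_k=0$. All discriminants of a compatible bracket, and the $\rho_k$, have the same invariants $g_2,g_3$. Pivots preserve these invariants, since $r'_i=r_j$. Thus $g_2=g_3=0$, which excludes (E) and (T).

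In the rational cases, consider the relation
$$g_{ij}g_{kl}=-g_{jk}g_{il}-g_{ki}g_{jl}$$
at fixed generic $y_i,y_j$. It shows that the coefficient matrix of $g_{kl}$ has rank at most two, so $i_3(g_{kl})=0$.

Each of our pivots, at $\{a,b\}$ say, preserves the vanishing or non-vanishing of $i_3$ for the $(k,l)$ entry. Indeed, by Theorem 4.3 the bracket on $\{a,b,k,l\}$ belongs to a six-tuple. In that six-tuple, the entries before and after the pivot are both opposite to the biquadratic joining $u_a$ and $u_{akl}$. Hence $i_3(h_{kl})=0$ for all $k,l\in S$. In other words, $S$ meets each block at most once.

This settles (R_C). For the other two families, let $1,2,3$ lie in different blocks of $\mathcal B$, and let $4$ lie in a further block. Then $\mathrm{Pf}_{1234}=\sum(y_1-y_2)h_{34}$, summed cyclically over $1,2,3$. This Pfaffian is

- zero for $4\in\mathcal B\cup\mathcal C'$;
- equal to $-\sum(y_1-y_2)a_3$ for $4\in\mathcal C$;
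- a non-zero Vandermonde determinant for $4\in\mathcal A$.

So the restrictions are necessary. When they hold, there are at most four blocks. The only further case has $1,2\in\mathcal B$, $3\in\mathcal C$ and $4\in\mathcal C'$. There the Pfaffian is $y_1-y_2$ plus a function of $y_3,y_4$, and it is non-zero. ∎

## 6 Classification of consistent systems

We begin with two consequences of the Jacobi identity. We use the fact that quadratic vector fields without a common zero on $\mathbb{CP}^1$ generate $\mathfrak{sl}_2$, since every proper subalgebra has a fixed point.

**Lemma 6.1.** *Let $h_{12},h_{13},h_{23}$ satisfy the Jacobi identity.*

*(a) Suppose that $h_{12}(s,y)=h_{13}(s,y)=X(s,y)$, that $X$ has no factor $s-\mathrm{const}$, and that the quadratics $X(s,\cdot)$ have no common zero on $\mathbb{CP}^1$. Then $X=X_0(y)+sX_1(y)$ and*
$$h_{23}=(y_2-y_3)X_1(y_2,y_3)+\sigma(y_2-y_3)^2,$$
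*where $\sigma$ is constant and $X_1(y_2,y_3)$ is the symmetric multi-affine polynomial with $X_1(y,y)=X_1(y)$.*

*(b) Suppose that $h_{12}$ is non-degenerate. Then no Möbius change of its second argument turns it into $h_{13}$. Moreover, $h_{23}$ is uniquely determined by $h_{12}$ and $h_{13}$.*

*Proof.* (a) Let $L_s$ be the Lie derivative along $X(s,y_2)\partial_2+X(s,y_3)\partial_3$. The Jacobi identity reads
$$L_sh_{23}+X(s,y_2)X_s(s,y_3)-X(s,y_3)X_s(s,y_2)=0 .$$
The part of $h_{23}$ which is symmetric in $y_2,y_3$ is therefore $\mathfrak{sl}_2$-invariant. So it is a multiple of $(y_2-y_3)^2$.

Write the antisymmetric part as $(y_2-y_3)Y(y_2,y_3)$. Dividing the identity by $y_3-y_2$ and letting $y_3\to y_2=y$ shows that $\big(X_s-Y(y,y)\big)/X$ is independent of $y$. It is a polynomial in $s$, because $X$ has no factor $s-\mathrm{const}$. Comparison of degrees in $s$ shows that it is zero. This proves (a).

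(b) A non-degenerate biquadratic satisfies the hypotheses on $X$ in (a) and has degree two in $s$. This gives the first claim.

The difference $v$ of two solutions for $h_{23}$ is invariant under $h_{12}(s,\cdot)\partial_2+h_{13}(s,\cdot)\partial_3$ for all $s$. Using the Killing form, view $v$ as a linear map $\mathfrak{sl}_2\to\mathfrak{sl}_2$. It intertwines $\operatorname{ad}h_{12}(s,\cdot)$ with $\operatorname{ad}h_{13}(s,\cdot)$, so its kernel is an ideal.

If $v\ne0$, then $v$ is invertible. Conjugation by $v$ then gives a Lie algebra isomorphism taking $h_{12}(s,\cdot)$ to $h_{13}(s,\cdot)$. Such an isomorphism is induced by a Möbius transformation, which contradicts the first claim. ∎

Fix a star of a system. A *core* is a maximal set of indices whose mutual biquadratics are all degenerate. Any given index lies in some core.

**Lemma 6.2.** *Every system has a star and a core on which the bracket is equivalent, after renumbering, to one of the brackets of Section 5.*

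*Proof.* The discriminants of the star have common invariants $g_2,g_3$. After rescaling the bracket, they can be brought to canonical forms simultaneously. In the elliptic case a core has one element, and there is nothing to prove. In the other cases let the core be $\{1,\dots,m\}$.

**Case 1: some discriminant is $y^2-4$.** Choose a core containing such an index, and call it $1$. By the table, the other core indices have discriminant $y^2$. Scaling and inversion of $y_j$ give
$$h_{1j}=y_1y_j-y_j^2-1 .$$
By Lemma 6.1(a),
$$h_{jk}=\tfrac12(y_j^2-y_k^2)+\sigma(y_j-y_k)^2 .$$
Degeneracy forces $\sigma=\pm\frac12$. Thus either $h_{jk}=(y_j-y_k)y_k$, in which case we write $j\to k$, or the same holds with $j,k$ interchanged.

For a cycle $j\to k\to l\to j$, the Jacobi identity would give $\sum y_jy_k(y_j-y_k)=0$, which is false. Hence the relation is a linear order. Numbering accordingly, we obtain (T) with $\varepsilon_1=\dots=\varepsilon_m=1$ and all other $\varepsilon_a=0$.

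**Case 2: all discriminants are $y^2$.** For $m=1$ take $\varepsilon_1=0$. Let $m\ge2$. By the table, $h_{ij}/(y_iy_j)$ is a sign $\mu_{ij}$ plus at most one monomial proportional to $y_i^{\pm1}y_j^{\pm1}$. The coefficient of $y_iy_j$ in (1) gives
$$c_{ijk}=\mu_{ij}\mu_{jk}\mu_{ki}.$$
By inversions we make $\mu_{1j}=1$ for all $j$. Condition (4) then gives $c_{jkl}=-(\mu_{jk}+\mu_{kl}+\mu_{lj})$, and this must equal $\pm1$. So the signs define a linear order, and we may assume $\mu_{ij}=1$ for $i<j$.

Put $t_i=1/y_i$, and extend by $t_{a+m}=1/t_a$ for all $a\in\mathbb Z$. For $a<b<a+m$ we have
$$\{\log t_a,\log t_b\}=1-E_{ab},$$
where $E_{ab}=E_{b,a+m}$ is a monomial or zero. Let $e_{ab}$ be its coefficient at $t_a/t_b$. The four possible monomials of $E_{ab}$ then have the coefficients $e_{ab}$, $e_{b,a+m}$, $e_{a+m,b+m}$ and $e_{b+m,a+2m}$.

Let $a<k<b<a+m$ and $D_a=t_a\,\partial/\partial t_a$. The terms of the Jacobi identity which are independent of $t_k$ give
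$$(D_a-D_b)E_{ab}=E_{ak}D_kE_{kb}-E_{kb}D_kE_{ak}.\tag{9}$$
Comparing the coefficients of $t_a/t_b$ yields
$$e_{ab}=e_{ak}e_{kb},$$
unless $E_{ak}$ and $E_{kb}$ are non-zero multiples of $t_at_k$ and $1/(t_kt_b)$. In that exceptional situation, (9) makes $E_{ab}$ a multiple of $t_a/t_b$. Now apply (9) to the triple $k<b<a+m$. Its left side is $2E_{ak}\ne0$. Its right side vanishes, since $E_{kb}$ and $E_{ab}$ contain the same power of $t_b$. So the exception does not occur.

Therefore $e_{ab}=\varepsilon_a\cdots\varepsilon_{b-1}$, where $\varepsilon_a=e_{a,a+1}$ has period $2m$. Some $\varepsilon_a$ vanishes, because $e_{12}$ and $e_{2,m+1}$ are coefficients of different monomials in $E_{12}$. Shifting the index $a$, which permutes and inverts the variables, we arrange $\varepsilon_{2m}=0$. The bracket is now (T), with all $A_{ij}=0$.

In the remaining cases $g_2=g_3=0$.

**Case 3: some star contains the discriminant $4y$.** Take such a star and a core containing such an index, called $1$. By the table, the other core indices have discriminant $1$. Shifts and changes of sign give $h_{1j}=y_1-y_j^2$. Lemma 6.1(a) and degeneracy then give $h_{jk}=y_j-y_k$. This is (R_A).

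**Case 4: no star contains $4y$, and all discriminants of the chosen star vanish.** Each core entry is a product of two squares of linear forms, one in each variable.

For three core indices, let $\varphi(y_1)$ and $\psi(y_1)$ be the factors of $h_{12}$ and $h_{13}$. Modulo the span of $\varphi$ and $\psi$, the Jacobi expression is a non-zero function of $y_2,y_3$ times $\varphi\psi'-\psi\varphi'$. If $\varphi,\psi$ are independent squares, this Wronskian lies outside their span. Hence $\varphi$ and $\psi$ are proportional.

So the double zero in $y_k$ of $h_{kl}$ does not depend on $l$. Sending these zeros to $\infty$ makes all core entries constant. This is (R_C).

**Case 5: no star contains $4y$, and the chosen star contains the discriminant $1$.** Choose a core containing such an index, called $1$. Let $\mathcal B$ be the set of core indices with discriminant $1$. On $\mathcal B$ we have
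$$h_{ij}=\sigma_{ij}y_i-\sigma_{ji}y_j+\nu_{ij},\qquad \sigma_{ij}=\pm1,$$
and the Jacobi identity is
$$(\sigma_{ji}+\sigma_{ki})h_{jk}+(\sigma_{ij}+\sigma_{kj})h_{ki}+(\sigma_{ik}+\sigma_{jk})h_{ij}=0 .$$
Any two of these three entries are linearly independent. So either all three coefficients vanish or none does.

If all vanish, then $\omega_{ijk}=dp$, where $p$ is a quadratic polynomial containing $y_iy_j$, $y_jy_k$ and $y_ky_i$. The discriminant of $p-x$ at $x$ has degree one, which is excluded in this case.

Hence $\sigma_{ij}$ is independent of $i$, and changes of sign of the variables make it $1$. The Jacobi identity now gives $\nu_{ij}=\nu_i-\nu_j$. After shifts, $h_{ij}=y_i-y_j$.

Let $k$ be a core index with discriminant $0$. Then $h_{ik}=g_i(y_k)$ for $i\in\mathcal B$, and the Jacobi identity says
$$g_ig_j'-g_jg_i'=g_i-g_j .$$
Choose the coordinate $y_k$ so that $g_1=y_k$. It follows that $h_{ik}=y_k-a_{ik}$ with constants $a_{ik}$, where $a_{1k}=0$.

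Let $k,l$ be two such indices. The Jacobi identity for $i,k,l$ says that $h_{kl}$ is invariant under $h_{ik}\partial_k+h_{il}\partial_l$. For $i=1$ this makes $h_{kl}$ homogeneous of degree two. Being a product of squares, it is a multiple of $y_k^2$ or of $y_l^2$. Thus one of its double zeros is at $0$ and the other at $\infty$. By the argument of Case 4, there cannot be three such indices.

If $h_{kl}$ is a multiple of $y_l^2$, invariance for all $i$ gives $a_{il}=0$. Inverting and scaling $y_l$, we obtain $h_{il}=-y_l$ and $h_{kl}=1$. This is (R_B). ∎

**Lemma 6.3.** *On the star chosen in Lemma 6.2, the whole bracket belongs to the same family as its core.*

*Proof.* By maximality, each index $j$ outside the core can be attached to a core index $i$ such that $h_{ij}$ is non-degenerate. By the table, a Möbius change of $y_j$ alone brings $h_{ij}$ to the following form.

| $r_i$ | $h_{ij}$ |
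|---|---|
| elliptic | $\mathsf e(y_i,y_j;-z_j)$, $\ z_j\notin\Lambda$ |
| $y_i^2-4d$ | $\dfrac{(y_i-\zeta_jy_j)(y_j-y_i)}{1-\zeta_j}-\dfrac{d(1-\zeta_j)}{\zeta_j}$, $\ \zeta_j\ne0,1$ |
| $4y_i$ | $\mathsf a(y_i,y_j;-z_j)$, $\ z_j\ne0$ |
| $1$ | $y_i-y_j-(y_i-y_j)^2/z_j$, $\ z_j\neq0$ |
| $0$ | $-(y_i-y_j)^2/z_j$, $\ z_j\neq0$ |

In the second row, we first invert $y_j$ if necessary. We then choose $\zeta_j$ so that the coefficient of $y_iy_j$ is $(1+\zeta_j)/(1-\zeta_j)$, and scale $y_j$. By Lemma 6.1(b), indices attached to the same $i$ have different parameters. In the elliptic case they are different modulo $\Lambda$.

There is a bracket $\tilde h$ in the relevant family which agrees with $h$ on the core and on all attached pairs. In the elliptic and rational cases, put $z_i=0$ on the core and place each $j$ in the block of its core index. In the trigonometric case, insert the indices attached to $i$, with parameters $\zeta_1,\dots,\zeta_p$, directly after $i$, and replace
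$$\varepsilon_i\ \text{ by }\ \big(\zeta_1,\ \zeta_2/\zeta_1,\ \dots,\ \zeta_p/\zeta_{p-1},\ \varepsilon_i/\zeta_p\big),\qquad \varepsilon_{\bar\imath}\ \text{ by }\ (1,\dots,1,\varepsilon_{\bar\imath}).$$
Here the second list has $p$ ones, and its final entry is omitted for the last core index. Products between core positions do not change. Each $A_{jk}$ is zero or a ratio of two distinct numbers among $1,\zeta_1,\dots,\zeta_p$, so $A_{jk}\ne1$.

Both $h$ and $\tilde h$ satisfy the Jacobi identity. If $j$ is attached to $i$, Lemma 6.1(b) determines $h_{jk}$ from $h_{ij}$ and $h_{ik}$. Applying this first for $k$ in the core, and then for all $k$, gives $h=\tilde h$. ∎

Theorem 4.3 and Lemmas 5.1, 5.2, 6.2 and 6.3 together give the main result.

**Theorem 6.4.** *Let $n\ge3$. Every consistent system of quad-equations with the tetrahedron property on the $n$-cube has a vertex whose star carries, up to equivalence and renumbering, one of the brackets*
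$$\text{(E)},\qquad\text{(T)},\qquad(\mathrm R_A),\qquad(\mathrm R_B),\qquad(\mathrm R_C)$$
*with $N=n+1$, subject to the restrictions in Section 5.*

*Conversely, each of these brackets, with any one of its variables placed at the centre of the star, belongs to exactly one such system modulo independent Möbius transformations of the fields.*

Different parameter values may give equivalent brackets. All equations of the system are obtained from the bracket by Lemma 2.1 and pivots. Reflecting the cube as in [Bol12] extends the system to $\mathbb Z^n$.

We now read off the types of the equations. Regard (E) as having one block. In (T), let $i<j$ lie in the same block when $A_{ij}\ne0$. In every family, $h_{ij}$ is then non-degenerate exactly when $i,j$ lie in the same block.

Opposite biquadratics are degenerate simultaneously [Bol11, Lemma 2.1]. Hence a quad is of type Q, H⁴ or H⁶ according as its directions meet one, two or three blocks. In particular, a system has no face of type H⁶ exactly when it has at most two blocks. For $n=4$ this is the situation of [Bol12]. Its five patterns correspond to the five possible sizes of the block containing $N$.

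**Corollary 6.5.** *Let $n\ge4$. If all faces of a system are of type H⁶, then, modulo Möbius transformations, the system is either linear or of family (T) with $\varepsilon_i\varepsilon_{i+N}=0$ for $1\le i<N$. In the second case the equations at the chosen star are*
$$u_{ijk}\,\big(e_{\bar\imath\bar\jmath}\,y_i-y_j+e_{jk}\,y_k\big)=e_{k\bar\imath}+e_{\bar\jmath\bar k}\,y_iy_j-y_iy_k+e_{ij}\,y_jy_k,\qquad i<j<k .$$
*Every such choice of the $\varepsilon_a$ occurs.*

*Proof.* All blocks are singletons, so there are at least five of them. This excludes (E), (R_A) and (R_B). In (R_C) the bracket is constant, so the forms $\omega_S$ have constant coefficients and the fields can be chosen linear. In (T), the equations follow from (7) with $A=B=0$. ∎

Boll [Bol13] proved that two six-tuples with the tetrahedron property which share a face and contain no H⁶ equation extend to a 4D consistent system. The classification shows what can happen without the condition on the type.

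**Corollary 6.6.** *There are two six-tuples with the tetrahedron property which share a face but have no common 4D consistent extension with the tetrahedron property.*

*Proof.* Let $1,2,3$ be three singleton blocks of $\mathcal B$, with $y_1$ at the centre of the star. Take (R_A) with a further index $4\in\mathcal A$. Take also (R_B) with a further index $5\in\mathcal C$ and $a_1,a_2,a_3$ not all equal. Both six-tuples contain the face
$$u_{123}\,(y_1-y_2)=y_3-y_1 .$$
In a common extension, $h_{45}$ would have the discriminants $4y_4$ and $0$. No such biquadratic exists. ∎

## 7 Conclusion

Theorem 4.3 expresses consistency in any dimension through one Poisson bracket. It requires the Jacobi identity, equality of discriminants, the cocycle condition (4) and non-vanishing Pfaffians. Theorem 6.4 solves these conditions and completes the classification of systems with the tetrahedron property, for all dimensions and all types of equations. The systems of [Bol12] are those with $n=4$ and at most two blocks. Further blocks produce the H⁶ equations. Their number is unbounded in (T) and (R_C), and at most four in (R_A) and (R_B). Systems without the tetrahedron property are not covered by this method, because their biquadratics need not agree along edges.
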